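# Sharp stability borders and the absence of localized states in two-dimensional rotating lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional discrete nonlinear Schrödinger (DNLS) equation in a frame rotating with frequency $\Omega$. Its fundamental solitons (FSs) and vortex solitons (VSs) were found numerically by Cuevas, Malomed and Kevrekidis. On finite lattices, we determine the stability domains of the VSs for small coupling $C$ and any bounded range of $\Omega$. With $h=C/(2+4C)$, the vortex cross of charge $S=\pm1$ is spectrally stable exactly when $\Omega\,\mathrm{sgn}S\ge-h^2+O(h^4)$. The eight-site vortex with $S=\pm2$ is spectrally stable exactly when $\Omega\,\mathrm{sgn}S\ge h+O(h^3)$. Thus the sign of $S\Omega$, rather than $|S|$, decides whether rotation stabilizes a vortex. On the infinite lattice, we prove that for any $\Omega\neq0$ and any pivot, no nonzero standing wave lies under a fixed rapidly decaying envelope once $C$ is small. The FSs nevertheless persist there as metastable states, for times exponentially long in $1/C$.

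## I. Introduction

The DNLS equation describes arrays of nonlinear waveguides [1] and Bose–Einstein condensates in deep optical lattices [2]. Its localized states are usually constructed by continuation from the anti-continuum limit, in which the sites are uncoupled [3]. For the square lattice at rest, Lyapunov–Schmidt reductions show that, at weak coupling, the vortex cross with $S=1$ is stable [4] and the eight-site vortex with $S=2$ is unstable [5].

Cuevas, Malomed and Kevrekidis [6] introduced a rotating version of the model and studied it numerically on a finite lattice. They found that FSs are stable below a critical coupling, that rotation destabilizes the $S=1$ vortex at small $C$, and that it stabilizes the $S=2$ vortex. They posed the extension of the analysis of Ref. [5] to $\Omega\ne0$ as an open problem. To our knowledge, these findings have remained numerical; see the review [7].

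Related effects are known in other models. Standing waves in twisted rings of fibers were studied in Ref. [8]. Twisting was shown to make opposite charges inequivalent in a continuum model of a circular array [9]. Leaky modes were found numerically in rotating continuum arrays [10].

Our first objective is to solve the problem posed in Ref. [6]. The second is to decide whether the solitons exist on the infinite lattice, for which the model is formulated. At weak coupling they do not, in contrast with the case $\Omega=0$.

The obstruction is a resonance with linear waves, as in the nonlinear Fermi golden rule [11]. Here the resonant coupling is exponentially small, and we prove that it is nonzero without any genericity assumption. The tools are an exact virial identity, in the spirit of Mourre's commutator method [12], and a family of linear waves supported in half-planes.

Section II presents the model and a reduction to the phases of the excited sites. FSs are treated in Sec. III and VSs in Sec. IV. Section V proves nonexistence on the infinite lattice, and Sec. VI lists what remains open.

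## II. The model

### A. Equations

Sites $x=(m,n)\in\Gamma=\mathbb Z^2+(\xi,\upsilon)$ are measured from the pivot. We write $|x|=|m|+|n|$, $\langle x\rangle=1+|x|$ and $(m,n)\wedge(m',n')=mn'-nm'$. The model is
$$i\dot\psi=-\tfrac C2(K\psi-4\psi)-|\psi|^2\psi,\qquad (K\psi)_x=\sum_{y\sim x}(1+i\Omega\,x\wedge y)\psi_y ,$$
where $y\sim x$ denotes nearest neighbors. The sign of $\Omega$ is that of the Hamiltonian and the stationary equation in Ref. [6]. The evolution equation printed there has the opposite sign.

As in Ref. [6], the soliton frequency is fixed to 1. Removing the factor $\sqrt{1+2C}\,e^{it}$ and rescaling time gives
$$i\dot\psi=H\psi-|\psi|^2\psi,\qquad H=1-hK,\qquad h=\frac{C}{2+4C}. \tag{1}$$
Standing waves solve
$$H\phi=|\phi|^2\phi \tag{2}$$
and are critical points of $\mathcal E=\langle\psi,H\psi\rangle-\frac12\sum|\psi_x|^4$. Perturbations are taken in the form $e^{\lambda t}$. A state is *spectrally stable* if all eigenvalues $\lambda$ are imaginary.

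A finite lattice means a box $|m|,|n|\le B$ with zero boundary values. The matrix $K$ is Hermitian, commutes with quarter-turns when the pivot is a site, and obeys
$$\sum_y|K_{xy}|\le4+2|\Omega||x|. \tag{3}$$
Complex conjugation combined with time reversal changes the sign of $\Omega$.

On the infinite lattice, put $\hat\psi(k)=\sum\psi_xe^{-ik\cdot x}$, $c_j=\cos k_j$ and $s_j=\sin k_j$. Then
$$\hat K=2E-2i\Omega X,\qquad E=c_1+c_2,\qquad X=s_2\partial_1-s_1\partial_2. \tag{4}$$
The vector field $X$ on the torus is smooth and divergence-free. Hence $K$ is essentially self-adjoint on rapidly decaying sequences, and Eq. (1) defines a global flow in $\ell^2$.

### B. Reduction to the phases

Choose a set $\mathcal A$ of $N$ excited sites in a box. A *seed* $a$ equals $e^{i\theta_x}$ on $\mathcal A$ and zero elsewhere. Let $\beta=h\max_x\sum_y|K_{xy}|$.

**Lemma 1.** Let $\beta$ be smaller than a constant depending only on $N$.

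(i) Solutions of (2) near the seeds correspond to the critical points of a function $F(\theta)$ that is analytic in $\theta,h,\Omega$. In a fixed box,
$$F=\mathrm{const}-h\langle a,Ka\rangle+h^2\Big[\tfrac12\sum_{x\in\mathcal A}\big(\mathrm{Re}\,\bar a_x(Ka)_x\big)^2-\sum_{y\notin\mathcal A}|(Ka)_y|^2\Big]+O(h^3). \tag{5}$$

(ii) All eigenvalues with $|\lambda|\ge\frac12$ are imaginary. The others are the $2N$ zeros of the determinant of an analytic $N\times N$ matrix
$$M(\lambda)=F''+\lambda G-\lambda^2(1+O(\beta)),\qquad G=O(\beta). \tag{6}$$
This matrix is real for real $\lambda$, and $M(-\lambda)=M(\lambda)^T$.

(iii) Consider $M$, or one of its symmetry blocks. All zeros of its determinant are imaginary in each of the following cases:

* $M(i\omega_0)$ is negative definite for some real $\omega_0$ with $|\omega_0|<\frac12$.
* The block is real, contains the constant vector, and $F''$ is negative definite on the orthogonal complement of that vector.

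*Proof.* Write $\psi_x=\sqrt{1+p_x}\,e^{i\theta_x}$ on $\mathcal A$, and let $z$ denote the remaining values. At $h=0$,
$$\mathcal E=\tfrac N2-\tfrac12|p|^2+\|z\|^2-\tfrac12\sum|z_y|^4.$$
The implicit function theorem in $\ell^2$ therefore solves $\partial_p\mathcal E=\partial_z\mathcal E=0$, with $(p,z)=O(\beta)$. Let $F$ be the resulting value of $\mathcal E$. Completing the squares in $p$ and $z$ gives (5).

We have $\dot\theta=-\partial_p\mathcal E$ and $\dot p=\partial_\theta\mathcal E$. The eigenvalue problem reads $(\mathcal E''-\lambda J)w=0$, with $J$ real and antisymmetric. For $|\lambda|\le\frac12$ its $(p,z)$ block is invertible. Let $M$ be the Schur complement of this block. Then $M(0)=F''$, and $M=-\lambda^2$ at $h=0$. This gives (6), the count of zeros by Rouché's theorem, and
$$G=\mathcal E_{\theta p}-\mathcal E_{p\theta}+O(\beta^2). \tag{7}$$

Suppose that $|\lambda|\ge\frac12$ and $\mathrm{Re}\,\lambda\ne0$. Since $\langle w,Jw\rangle$ is imaginary, $\langle w,\mathcal E''w\rangle=0$. On the other hand, the $(\theta,p)$ rows give $|(\theta,p)|=O(\beta)\|z\|$, so this form is positive. The contradiction proves (ii).

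For (iii) we use the classical counting argument for overdamped systems [13]. The matrix $M(i\omega)$ is Hermitian for real $\omega$ and positive definite at $\omega=\pm\frac12$. Each ordered eigenvalue that is negative at $\omega_0$ must vanish on both sides of $\omega_0$. The order of a zero of the determinant is at least the dimension of the kernel. In the first case this accounts for all zeros. In the second case, take $\omega_0=0$. The two remaining zeros lie at the origin, because the determinant is even and vanishes there. ∎

## III. Fundamental solitons

### A. Finite lattices

**Theorem 1.** There is an absolute constant $c>0$ such that, if $C(1+|\Omega|B)\le c$, a spectrally stable FS exists at every site of the box.

*Proof.* By (3), $\beta\le2C(1+|\Omega|B)$. For $N=1$, phase invariance makes $F$ constant, and the second case of Lemma 1(iii) applies. ∎

### B. Lifetime in the infinite lattice

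Section V shows that these states have no exact infinite-lattice counterparts. They are, however, long-lived. Exponentially long stability of exact breathers is known in other lattices [14]. The new difficulty here is that $K$ is unbounded.

**Theorem 2.** Fix $\Omega\ne0$ and a site $x_0$. There is $c>0$ such that, for small $h$, the FS $\phi$ at $x_0$ on a box of size proportional to $1/h$, extended by zero, has the following property. If $e^{-c/h}\le\eta\le c$ and $\|\psi(0)-\phi\|\le\eta$, then the solution of (1) on the infinite lattice obeys
$$\min_\theta\|\psi(t)-e^{i\theta}\phi\|\le\eta/c\qquad\text{for }|t|\le c\,\eta^{-2}.$$

*Proof.* Fix a small absolute constant $\beta_1$, and take $B=\lfloor c_1/h\rfloor$ with $\beta\le\beta_1$. Off $x_0$, Eq. (2) gives $|\phi_x|\le2\beta_1\max_{y\sim x}|\phi_y|$. Hence $|\phi_x|\le2(2\beta_1)^{|x-x_0|}$, and $\phi$ solves (2) on $\Gamma$ up to an error that is exponentially small in $1/h$.

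Let $Q$ be the spectral projection of $hK$ onto $[-\beta_1,\beta_1]$. Put $P=1-Q$ and $A=hKQ$, and let $e_x$ be the unit vector at $x$. For $|x|\le k=\lfloor c_2/h\rfloor$ with $c_2$ small, (3) gives
$$\|Pe_x\|\le\beta_1^{-k}\|(hK)^ke_x\|\le2^{-k}.$$
Consequently, with $\varepsilon=e^{-c_3/h}$ and any sequence $b$,
$$\|P(\phi b)\|\lesssim\varepsilon\|b\|_\infty,\qquad\|\phi\,Pb\|\lesssim\varepsilon\|b\|,\qquad\|\phi-A\phi-|\phi|^2\phi\|\lesssim\varepsilon. \tag{8}$$

Consider
$$\mathcal G(v)=\|v\|^2-\langle v,Av\rangle-\tfrac12\sum|v_x|^4+(\|v\|^2-\|\phi\|^2)^2 .$$
For $A=0$ and $\phi=e_{x_0}$, its quadratic part at $\phi$ is $2(\mathrm{Re}\,z_{x_0})^2+\sum_{x\neq x_0}|z_x|^2$. For small $\beta_1$, the Hessian thus remains positive definite transversally to $i\phi$. Also, $\mathcal G'(\phi)=O(\varepsilon)$. Near the circle $\{e^{i\theta}\phi\}$, therefore, $\mathcal G(v)-\mathcal G(\phi)$ is comparable to the squared distance to this circle, up to $O(\varepsilon^2)$.

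Let $v=Q\psi$ and $w=P\psi$. Suppose that $\psi$ stays within a small distance $y\ge\varepsilon^{1/3}$ of the circle. By (8),
$$\|P(|\psi|^2\psi)\|+\big\||\psi|^2\psi-|v|^2v\big\|\lesssim y^3.$$
Duhamel's formula gives $\|w(t)\|\lesssim\eta+\varepsilon+|t|y^3$. The component $v$ obeys
$$i\dot v=Q(v-Av-|v|^2v)-Q(|\psi|^2\psi-|v|^2v).$$
The first term conserves $\mathcal G$, and $\|\mathcal G'(v)\|\lesssim y$. Hence $|d\mathcal G/dt|\lesssim y^4$. The squared distance of $\psi(t)$ from the circle is then $\lesssim\eta^2+\varepsilon^2+|t|y^4+t^2y^6$.

Take $y$ to be a large fixed multiple of $\eta$, and let $|t|y^2$ be small. The distance is then at most $y/2$, which closes the continuity argument. ∎

## IV. Vortex solitons

In this section the pivot is a site, and the box is fixed with $B\ge3$. Positive $S$ means that the phase increases counterclockwise. The *cross* occupies the four neighbors of the pivot. The *eight-site vortex* occupies the contour $\max(|m|,|n|)=1$. In both cases we number the sites counterclockwise from $(1,0)$, and the seed with $S>0$ has $\theta_j=\pi j/2$.

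**Theorem 3.** Let $|\Omega|\le\Omega_*$, with $\Omega_*>0$ arbitrary. For all sufficiently small $h>0$, both vortices exist. There are analytic functions
$$\Omega_1(h)=-h^2+O(h^4),\qquad\Omega_2(h)=h+O(h^3)$$
with the following properties.

(a) The cross, $S=\pm1$, is spectrally stable if and only if $\Omega\,\mathrm{sgn}S\ge\Omega_1(h)$.

(b) The eight-site vortex, $S=\pm2$, is spectrally stable if and only if $\Omega\,\mathrm{sgn}S\ge\Omega_2(h)$.

Each unstable state has a positive real eigenvalue.

By conjugation, it suffices to take $S>0$. Put $\theta_j=\pi j/2+\vartheta_j$ and $\Delta_j=\vartheta_{j+1}-\vartheta_j$. The function $F$ is invariant under common phase shifts, under quarter-turns, and under $\vartheta_j\to-\vartheta_{-j}$. The last symmetry comes from
$$\psi_{m,n}(t)\to\bar\psi_{m,-n}(-t). \tag{9}$$
No nonzero vector $\vartheta$ is fixed by both the quarter-turn and (9). Hence $F'(0)=0$, which proves existence.

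The quarter-turn splits $M$ into sectors $k=0,1,2,3$, in which it acts as multiplication by $i^k$. Sectors 0 and 2 are real, and sectors 1 and 3 are complex conjugates.

### A. Vortex solitons with $S=1$

Changing the sign of $\psi$ on one sublattice shows that $F$ is even in $h$. Let $b=Ka$. At the corner between sites $j$ and $j+1$ it equals $(1-i\Omega)a_j+(1+i\Omega)a_{j+1}$, and at the pivot it equals $\sum a_j$. By (5), the quadratic part of $F$ is
$$-h^2\Big[2\Omega\sum\Delta_j^2+\Big|\sum i^j\vartheta_j\Big|^2\Big]+O(h^4).$$
The eigenvalues of $F''$ in the four sectors are
$$\mu_0=0,\qquad\mu_1=\mu_3=-4h^2(1+2\Omega)+O(h^4),\qquad\mu_2=-16h^2\Omega+O(h^4).$$

We need the $h^4$ term of $\mu_2$ at $\Omega=0$. Completing the squares at the next order gives the coefficient of $h^4$ in $F$:
$$\tfrac12\sum_{x\in\mathcal A}\big(\mathrm{Re}\,\bar a_x(Kb)_x\big)^2-\sum_{y\notin\mathcal A}|(Kb)_y|^2-\tfrac12\sum_y|b_y|^4 .$$
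Take $\vartheta_j=(-1)^jt$, and put $\chi=\mathrm{Re}\,\bar a_0a_1=\sin2t$.

* In the first sum, $\mathrm{Re}\,\bar a_x(Kb)_x=3$ at all four sites.
* In the second sum, the nonconstant terms are $5+4\chi$ and $5-4\chi$, four times each.
* In the third sum, $|b_y|^2$ equals $2+2\chi$ at two corners and $2-2\chi$ at the other two. The remaining terms are constant.

The coefficient is therefore $\mathrm{const}-8\sin^22t$, and
$$\mu_2=-16h^2\left[\Omega+h^2+O(h^2|\Omega|+h^4)\right]. \tag{10}$$
At $\Omega=0$, this reproduces the eigenvalues $\pm4ih^2$ of Ref. [4].

The analytic function $\mu_2/h^2$ has $\Omega$-derivative $-16+O(h^2)$. It thus has a unique zero $\Omega_1(h)=-h^2+O(h^4)$.

For $\Omega>\Omega_1$, we have $\mu_1,\mu_2,\mu_3<0$, and Lemma 1 gives stability. The case of equality follows by continuity of the spectrum. For $\Omega<\Omega_1$, the real scalar block of sector 2 is positive at $\lambda=0$ and negative at $\lambda=\frac12$. It therefore has a positive zero. This proves (a). ∎

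### B. Vortex solitons with $S=2$

Every counterclockwise bond of the contour has coupling $1+i\Omega$. The bonds contribute
$$2h\sum_j\sqrt{(1+p_j)(1+p_{j+1})}\,(\Omega\cos\Delta_j+\sin\Delta_j)$$
to $\mathcal E$. Define
$$(D\vartheta)_j=\vartheta_{j+1}-\vartheta_{j-1},\qquad(L\vartheta)_j=2\vartheta_j-\vartheta_{j+1}-\vartheta_{j-1},\qquad v_j=\cos(\pi j/2).$$
At $\Omega=0$, the bracket in (5) has quadratic part $\frac12|D\vartheta|^2-(v\cdot\vartheta)^2$, the last term coming from the pivot. Equations (5) and (7) give
$$F''=-2h\Omega L+h^2(D^TD-2vv^T)+O(h^2|\Omega|+h^3),\qquad G=-2hD+O(h^2). \tag{11}$$
On the mode $e^{iqj}$, we have $L=2-2\cos q$ and $D=2i\sin q$.

By (9), $F''$ is diagonal in the basis $\cos(\pi j/2)$, $\sin(\pi j/2)$ of sector 2. Its eigenvalues there are
$$\mu_c=-4h(\Omega+h),\qquad\mu_s=-4h(\Omega-h),$$
up to the error in (11). In sector 0 its eigenvalues are $0$ and $\mu_\pi=-8h\Omega$, with the same error in $\mu_\pi$.

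The function $\mu_s/h$ has $\Omega$-derivative $-4+O(h)$, and hence a unique zero $\Omega_2(h)$. Staggering combined with conjugation preserves the seed and maps $(h,\Omega)$ to $(-h,-\Omega)$. Thus $\Omega_2$ is odd, and $\Omega_2=h+O(h^3)$. There are three cases.

*Case $\Omega\le-h/2$.* Here $\mu_\pi>0$. By (9), the block of sector 0 is even in $\lambda$, so it is symmetric for real $\lambda$. Its largest eigenvalue is positive at $\lambda=0$ and negative at $\lambda=\frac12$. This gives a positive real zero.

*Case $-h/2<\Omega<\Omega_2$.* Here $\mu_c<0<\mu_s$. The determinant of sector 2 changes sign on $(0,\frac12)$, which again gives a positive real zero.

*Case $\Omega>\Omega_2$.* Here $\mu_c,\mu_s,\mu_\pi<0$, so sectors 0 and 2 are stable by Lemma 1. In sector 1, $F''$ need not be negative, and we use the term $\lambda G$. This sector is spanned by $q=\pi/4$ and $q=5\pi/4$. By (6) and (11), up to $O(h^2\Omega)$,
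$$M(-ih/\sqrt2)=\mathrm{diag}\Big(\tfrac12h^2-2(2-\sqrt2)h\Omega,\ \ \tfrac92h^2-2(2+\sqrt2)h\Omega\Big).$$
Since $\Omega>0.9h$, both entries are below $-h\Omega/2$. Lemma 1(iii) applies to sector 1, and sector 3 follows by conjugation.

The case $\Omega=\Omega_2$ follows by continuity. This proves (b). ∎

We can compare these laws with Ref. [6], using $C=2h/(1-4h)$.

| Vortex | $\Omega\,\mathrm{sgn}S$ | Leading-order border | Value reported in Ref. [6] |
|---|---|---|---|
| $\lvert S\rvert=1$ | $-0.01$ | stable for $C\ge0.333$ | $0.31$ |
| $\lvert S\rvert=2$ | $+0.05$ | stable for $C\le0.125$ | $0.12$ |

The published borders are recovered if the two computed families had opposite handedness. This is our inference, as Ref. [6] does not specify the handedness. Theorem 3 shows that rotation acts in the same direction on both vortices.

### C. Larger contours

On the contour $\max(|m|,|n|)=\ell\le B$, every counterclockwise bond has coupling $1+i\ell\Omega$. The seed of charge $S$ has phase step $\pi S/(4\ell)$. It is a critical point of the first-order term of (5), with Hessian $2h\sqrt{1+\ell^2\Omega^2}\,\kappa L$, where
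$$\kappa=\cos\Big(\frac{\pi S}{4\ell}+\arctan\ell\Omega\Big).$$
Fix $\Omega$ with $\kappa\ne0$. The implicit function theorem then continues the vortex to small $h$. If $\kappa<0$, it is stable by Lemma 1. If $\kappa>0$, it is unstable, by Hurwitz's theorem applied to $\det[h^{-1}M(\sqrt h\,\lambda)]$. In particular, every vortex with $S=2\ell$ is stable for $\Omega>0$ and unstable for $\Omega<0$, once $h$ is small.

## V. Absence of solitons in the infinite lattice

At $\Omega=0$, continuation from the anti-continuum limit yields solutions that lie under one exponentially decaying envelope for all small $h$ [3]. Any rotation removes all such families.

**Theorem 4.** Fix $\Omega\ne0$, any pivot, and a function $g>0$ on $\Gamma$ that decays faster than every power of $|x|$. There is $h_0>0$ such that, for $0<h<h_0$, the only solution of (2) with $|\phi_x|\le g(x)$ for all $x$ is $\phi=0$.

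We may take $\Omega>0$. The relevant length is
$$\nu=\frac1{2h\Omega}=\frac{1+2C}{C\Omega},$$
the distance at which the rotational hopping reaches the soliton frequency. For the FSs computed in Ref. [6], $\nu\ge25$, while the $21\times21$ lattice has $|x|\le20$. Those computations could not detect the effect.

Suppose the theorem is false, and take nonzero solutions along a sequence $h\to0$. A subsequence converges uniformly to some $\phi^0$. By (2), $|\phi^0_x|\in\{0,1\}$, and $\phi^0$ has finite support. Let $d_0$ be the largest value of $|x|$ on this support, with $d_0=-1$ if $\phi^0=0$. Define
$$Z_0=\{|x|\le d_0\},\qquad Z_k=\{d_0+k-1<|x|\le d_0+k\},\qquad a_k=\max_{Z_k}|\phi_x|,$$
where the maximum over an empty set is zero. Below, implied constants and the exponent $\alpha$ are independent of $h$, and $\alpha$ may increase from line to line.

### A. A virial identity

**Lemma 2.** For rapidly decaying $\tau$, put $\mathcal D(\tau)^2=\sum_x\sum_{j=1,2}|\tau_{x+2\mathbf e_j}-\tau_x|^2$, where $\mathbf e_j$ are the lattice basis vectors. Then
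$$(1-4h)\,\mathcal D(\tau)^2\lesssim\sum_{|x-y|\le2}\langle x\rangle\,|\tau_y|\,|(H\tau)_x| . \tag{12}$$

*Proof.* In the notation of (4), let
$$Y=s_1(c_1+3c_2)\partial_1+s_2(3c_1+c_2)\partial_2,\qquad W=s_1^2+s_2^2 .$$
Direct differentiation gives
$$YE=-s_1^2(c_1+3c_2)-s_2^2(3c_1+c_2),\qquad[X,Y]=WX .$$
For example, the first component of the bracket is $s_2(c_1^2+2s_1^2-c_2^2)=s_2W$.

The operator $\mathcal B=Y+\frac12\mathrm{div}\,Y$ is skew-symmetric. Since $\mathrm{div}\,X=0$, we have $X(\mathrm{div}\,Y)=\mathrm{div}[X,Y]=X(W)$. Thus $[X,\mathcal B]=\frac12(WX+XW)$ as operators. Using $2ih\Omega X=H-1+2hE$, we obtain
$$[H,\mathcal B]=\tfrac12(WH+HW)-s_1^2(1+4hc_2)-s_2^2(1+4hc_1).$$
Taking the expectation in $\hat\tau$ gives
$$\int\big[s_1^2(1+4hc_2)+s_2^2(1+4hc_1)\big]|\hat\tau|^2=\mathrm{Re}\,\big\langle(W-2\mathcal B)\hat\tau,\widehat{H\tau}\big\rangle .$$
The left side is at least a constant times $(1-4h)\mathcal D(\tau)^2$. On the lattice, $W-2\mathcal B$ has range 2 and coefficients $O(\langle x\rangle)$. ∎

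### B. Decay of the tails

**Lemma 3.** We have $\phi^0\ne0$. With $k_1=\lfloor0.8\nu\rfloor$,
$$a_k\lesssim k^\alpha\Big(\frac{1.01\,k}{e\nu}\Big)^k\quad(1\le k\le k_1),\qquad|\phi_x|\lesssim\langle x\rangle^{1/2}e^{-0.96\nu}\quad(x\in Z_k,\ k>k_1). \tag{13}$$

*Proof.* Fix an integer $k_0\ge\max(0,d_0+2/\Omega)$. Put $\gamma_k=1.01(k+k_0)/\nu$, $\Pi_k=\gamma_1\cdots\gamma_k$ and $k_2=\lfloor0.9\nu\rfloor$. For $k\le k_2$ and small $h$, we have $\gamma_k\le0.91$.

Outside $Z_0$, $|\phi|$ tends to zero uniformly. Equations (2) and (3) therefore give
$$a_k\le\gamma_k\max(a_{k-1},a_{k+1}),\qquad1\le k\le k_2 .$$
Iterate this inequality by moving to the larger neighbor. The direction cannot reverse, because $\gamma_k<1$. Hence
$$a_k\le\max\big(a_0\Pi_k,\ 0.91^{\,k_2-k}a_{k_2}\big). \tag{14}$$

Let $\tau$ equal $\phi$ on the shells with $k>k_1$, and zero elsewhere. Put $a_*=\max(a_{k_1},a_{k_1+1})$. Then $H\tau=|\tau|^2\tau+\zeta$, where $\zeta=O(a_*)$ is supported on $O(\nu)$ sites with $|x|=O(\nu)$.

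Since $\tau$ vanishes near the pivot, summation along a path with steps of length 2 gives
$$|\tau_x|\lesssim\langle x\rangle^{1/2}\mathcal D,\qquad\mathcal D=\mathcal D(\tau).$$
Now (12) and Young's inequality yield
$$\mathcal D^2\lesssim\sum\langle x\rangle|\tau_x|^4+\nu^{5/2}a_*\mathcal D\lesssim\mathcal D^2\sum_{|x|>k_1-1}\langle x\rangle^2g(x)^2+\nu^{5/2}a_*\mathcal D .$$
The last sum tends to zero. Therefore $\mathcal D\lesssim\nu^{5/2}a_*$, and $a_{k_2}\lesssim\nu^3a_*$.

The factor $0.91^{\,k_2-k_1}\nu^3$ also tends to zero. Thus (14) gives first $a_*\le a_0\Pi_{k_1}$, and then $a_k\le a_0\Pi_k$ for all $k\le k_1$.

If $\phi^0=0$, then $a_0=0$, and these bounds force $\phi=0$, contrary to assumption. Otherwise (13) follows from Stirling's formula, since $0.8(\ln0.808-1)<-0.97$. ∎

### C. Linear waves in a half-plane

Use the diagonal coordinates $d=m+n$ and $s=m-n$, and let $\epsilon_x=(-1)^{m-\xi}$. On polynomials in $s$, define
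$$\sigma w=\tfrac12[w(s+1)+w(s-1)],\qquad\delta w=\tfrac12[w(s+1)-w(s-1)],$$
$$T_d^\pm=i\Omega(d\,\sigma\mp s\,\delta)-2\delta .$$
These operators are triangular in the monomial basis. The diagonal entry of $T_d^+$ on $s^l$ is $i\Omega(d-l)$.

Fix a diagonal $d_*\ge0$ of $\Gamma$. Set $u_x=\epsilon_xw_j(s)$ on the diagonal $d=d_*+j$. Collecting the four neighbors gives
$$(Ku)_x=\epsilon_x\big(T_d^+w_{j+1}-T_d^-w_{j-1}\big)(s).$$
Choose a polynomial $w_1$ of degree $l<d_*+1$, and put $w_j=0$ for $j\le0$. For $j\ge1$, solve
$$T_d^+w_{j+1}=T_d^-w_{j-1}+h^{-1}w_j \tag{15}$$
in polynomials of degree at most $l$. This is possible because $d>l$. The resulting wave satisfies
$$(Hu)_x=-h\,\epsilon_x\,(T^+_{d_*}w_1)(s)\ \text{ on }d=d_*,\qquad Hu=0\ \text{ elsewhere}. \tag{16}$$

**Lemma 4.** Let $w_1$ be independent of $h$. For fixed $x$ on the diagonal $d_*+j$, we have $u_x=O(\nu^{j-1})$. Uniformly in $x$,
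$$|u_x|\lesssim\nu^\alpha\langle x\rangle^\alpha\prod_{1\le i<j,\ i\le2\nu}\Big(1+\frac{2\nu}i\Big). \tag{17}$$

*Proof.* The first statement follows directly from (15). For the second, use the norm $\|\sum b_is^i\|^2=\sum\nu^{2i}|b_i|^2$. In this norm, triangular operators remain bounded, and $\sigma^{-1}=1+O(1/\nu)$. Since $T_d^\pm=i\Omega d\,[\sigma+O(1/d)]$, Eq. (15) becomes
$$w_{j+1}=w_{j-1}-\frac{2i\nu}d\,w_j+O\Big(\frac1d+\frac\nu{d^2}\Big)\big(\|w_j\|+\|w_{j-1}\|\big).$$
For $j\le2\nu$, one step multiplies $\max(\|w_j\|,\|w_{j-1}\|)$ by at most $(1+2\nu/j)(1+c/j)$.

For $j>2\nu$, put $v_j=i^jw_j$ and $t_j=2\nu/d\le1$. Then $v_{j+1}+v_{j-1}=t_jv_j$, with relative error $O(1/j)$. The form
$$\|v_j\|^2+\|v_{j-1}\|^2-t_j\,\mathrm{Re}\langle v_j,v_{j-1}\rangle$$
is uniformly positive definite, and the unperturbed step preserves it at fixed $t_j$. Also, $t_{j+1}-t_j=O(1/j)$. The form thus grows by at most a factor $1+c/j$ per step.

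The factors $1+c/j$ accumulate to a fixed power of $j$, which proves (17). ∎

Put $f=|\phi|^2\phi$. Since $u$ grows polynomially and $\phi$ decays rapidly, we have the exact identity
$$\langle u,f\rangle=\langle Hu,\phi\rangle. \tag{18}$$
We claim that, if $0\le d_0-d_*\le1$, then for each fixed $k'\ge1$
$$\sum_{k\ge k'}\sum_{x\in Z_k}|u_x||f_x|=O\big(h^{2k'+1+d_*-d_0}\big). \tag{19}$$
On $Z_k$ we have $j\le k+d_0-d_*$. There are three ranges of $k$.

* **Fixed $k$.** Lemmas 3 and 4 give a contribution $O(h^{3k}\nu^{k+d_0-d_*-1})$, which is of the required order for $k\ge k'$.
* **$k_3\le k\le k_1$.** The product in (17) is at most $(3e\nu/k)^k$. Since $3(1.01)^3/e^2<\frac12$, the shell contributes $\lesssim\nu^\alpha2^{-k}(k/\nu)^{2k}$. The sum is $O(\nu^{\alpha-2k_3})$, which is negligible for a large fixed $k_3$.
* **$k>k_1$.** The product in (17) is bounded by a binomial coefficient, and hence by $2\cdot16^\nu$. Moreover, $|f|\le|\phi|^{2.95}g^{0.05}$. Since $2.95\times0.96>2.83$ and $\ln16<2.78$, the total is exponentially small in $\nu$.

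This proves (19).

### D. Proof of Theorem 4

*Step 1: only two types of seed are possible.* Rotate the coordinates so that a site of the support with $|x|=d_0$ has $m,n\ge0$. Take the resulting offsets $\xi,\upsilon$ in $[0,1)$. Then $d_0=\xi+\upsilon+r$ with an integer $r\ge0$. On the diagonal $d=d_0$, the support of $\phi^0$ lies in the edge
$$x_i=(\xi+i,\ \upsilon+r-i),\qquad0\le i\le r.$$

Take $d_*=d_0$. The operator $T^+_{d_0}$ is invertible on polynomials of degree less than $d_0$, so $T_{d_0}^+w_1$ can be any such polynomial. The wave $u$ vanishes on $Z_0$, and (19) gives $\langle u,f\rangle=O(h^3)$. Divide (18) by $h$, use (16), and pass to the limit. The result is
$$\sum_{i=0}^r(-1)^iR(i)\,\phi^0_{x_i}=0\qquad\text{for all polynomials }R\text{ with }\deg R<d_0. \tag{20}$$

If the pivot is not a site, then $d_0>r$, and degree $r$ is allowed. Equation (20) then makes $\phi^0$ vanish on the edge, a contradiction.

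If the pivot is a site, then $d_0=r$. The solutions of (20) are
$$\phi^0_{x_i}=\mathrm{const}\cdot\binom ri .$$
All nonzero values of $\phi^0$ have modulus one, so $r\le1$. For $r=1$, applying (20) to all four edges shows that $\phi^0$ has the same value at the four neighbors of the pivot. The only remaining seeds are thus the on-axis FS, with $d_0=0$, and the in-phase cross, with $d_0=1$ and with or without an excited center.

*Step 2: these seeds are excluded.* Normalize the overall phase so that $\phi^0=1$ on $|x|=d_0$. Applying (2) on successive shells gives
$$\phi_x=h^{2-d_0}(1+o(1))\ \text{ at }(\pm2,0),(0,\pm2),\qquad\phi_x=h^{2-d_0}(2+o(1))\ \text{ at }(\pm1,\pm1).$$
At the corners, the two couplings add up to $(1+i\Omega)+(1-i\Omega)=2$.

Take $d_*=0$ and $w_1=1$. Then $T_0^+w_1=0$, so $Hu=0$ everywhere, and (15) gives $w_2=-2i\nu$. Let $U$ be the sum of the four copies of $u$ obtained by quarter-turns. By (18), $\langle U,f\rangle=0$.

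The wave $U$ vanishes for $|x|\le1$. On $|x|=2$, it equals $2w_2$ at the four axial sites and $-w_2$ at the four corners. This shell contributes
$$\bar w_2\,h^{6-3d_0}\,\big(4\cdot2\cdot1^3-4\cdot2^3+o(1)\big)=-\frac{24i}{\Omega}\,h^{5-3d_0}\,(1+o(1)).$$
By (19) with $k'=3-d_0$, all sites with $|x|\ge3$ together contribute only $O(h^{7-3d_0})$. Hence $\langle U,f\rangle\ne0$ for small $h$. This contradiction completes the proof. ∎

## VI. Conclusion

We have obtained the weak-coupling stability domains of the two basic vortices in a finite rotating lattice. Each has a single analytic border, $\Omega\,\mathrm{sgn}S\approx-h^2$ for the cross and $\Omega\,\mathrm{sgn}S\approx h$ for the eight-site vortex. This solves the problem raised in Ref. [6] and identifies the handedness as the controlling factor.

On the infinite lattice, any nonzero rotation destroys every uniformly and rapidly decaying family of standing waves at weak coupling. This includes the FSs, vortices, quadrupoles and octupoles. The FSs survive as exponentially long-lived states.

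All these results concern small $C$. We have not derived the Hopf border of the cross near $C\approx0.79$, nor the FS borders at $C$ of order one, which were computed in Ref. [6]. Theorem 4 does not exclude solutions at larger coupling, or families without a common rapidly decaying envelope. The sharp exponent of the FS lifetime and the lifetime of the vortices also remain open.

## References

[1] D. N. Christodoulides and R. I. Joseph, Opt. Lett. **13**, 794 (1988).

[2] A. Trombettoni and A. Smerzi, Phys. Rev. Lett. **86**, 2353 (2001).

[3] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[4] P. G. Kevrekidis and D. E. Pelinovsky, Proc. R. Soc. A **462**, 2671 (2006).

[5] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 20 (2005).

[6] J. Cuevas, B. A. Malomed, and P. G. Kevrekidis, *Two-dimensional discrete solitons in rotating lattices*, arXiv:0709.3399.

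[7] B. A. Malomed, *Discrete and semi-discrete multidimensional solitons and vortices: Established results and novel findings*, arXiv:2401.16550.

[8] R. Parker and A. Aceves, *Standing wave solutions in twisted multicore fibers*, arXiv:2102.02958.

[9] L. Dong, Y. V. Kartashov, L. Torner, and A. Ferrando, *Vortex solitons in twisted circular waveguide arrays*, arXiv:2208.05049.

[10] X. Zhang *et al.*, *Localized waves supported by the rotating waveguide array*, arXiv:1608.04828.

[11] I. M. Sigal, Commun. Math. Phys. **153**, 297 (1993); A. Soffer and M. I. Weinstein, Invent. Math. **136**, 9 (1999).

[12] E. Mourre, Commun. Math. Phys. **78**, 391 (1981).

[13] R. J. Duffin, J. Rational Mech. Anal. **4**, 221 (1955).

[14] D. Bambusi, Nonlinearity **9**, 433 (1996).
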